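\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\DeclareMathOperator{\supp}{supp}

\title[Moderate cohomology and the Koppelman formula]{Moderate cohomology and the ordinary Koppelman formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A26, 32A27, 32C30}
\keywords{moderate cohomology, Coleff-Herrera current, integral representation, Koppelman formula}

\begin{document}

\begin{abstract}
Samuelsson Kalm has expressed the Coleff-Herrera current in the Dickenstein-Sessa decomposition
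by an integral formula. We give a short proof of this theorem, with a kernel obtained by iterating the ordinary
Koppelman operator along a free resolution. Neither Hefer morphisms nor products of singular currents are needed.
The method also applies to the original kernel.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $Y$ is an analytic set of pure codimension $\kappa$ in a pseudoconvex domain $M\subset\C^N$.
A theorem of Dickenstein and Sessa, \cite{DS}, see \cite{Bj} for general $Y$, says that each $\debar$-closed
$(p,\kappa)$-current $\mu$ supported in $Y$ locally splits as
\begin{equation}\label{DS}
\mu=\nu+\debar\tau,
\end{equation}
where $\tau$ is supported in $Y$ and $\nu$ is a Coleff-Herrera current on $Y$. The current $\nu$ depends only on $\mu$;
it is the canonical representative of the moderate cohomology class of $\mu$.

Let $\J\subset\hol_M$ be a coherent ideal sheaf with zero set $Y$, and let $M'\Subset M$ be open.
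Choose a pseudoconvex open set $D$ with $M'\Subset D\Subset M$, and a Hermitian free resolution $(E_\bullet,f_\bullet)$ of $\hol/\J$ in $D$.
Andersson and Wulcan, \cite{AW1}, associate a residue current with these data. Its lowest order term is an $E_\kappa$-valued
$(0,\kappa)$-current $R_\kappa$. Andersson, \cite[Theorem~1.5]{ANoether}, proved that if $\J\mu=0$, then locally $\nu=R_\kappa\cdot\xi$
for a holomorphic form $\xi$ that is found by a diagram chase; see \cite{JL} for a global version of the underlying isomorphism.
Samuelsson Kalm, \cite[Theorem~1.1]{SK}, showed that $\xi$ can be taken to be an integral of $\mu$.
The purpose of this note is to give a simple proof of that result.

\begin{theorem}\label{main}
For each $p$ there is a smooth kernel $P(\zeta,z)$ on $M'\times M$ with the following properties.
In $\zeta$ it is a holomorphic $E_\kappa^*$-valued $p$-form. In $z$ it is an $(N-p,N-\kappa)$-form that vanishes outside a fixed compact subset of $M$.
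For every $\debar$-closed $(p,\kappa)$-current $\mu$ in $M$ with $\J\mu=0$, the current $\nu$ in \eqref{DS} satisfies
\begin{equation*}
\nu=R_\kappa\cdot\int_z P(\zeta,z)\wedge\mu(z)\quad\text{in } M'.
\end{equation*}
\end{theorem}

Our kernel is explicit:
\begin{equation*}
P(\zeta,\cdot)=K_1f_1K_2f_2\cdots K_\kappa f_\kappa\,\Pi(\zeta,\cdot).
\end{equation*}
Here the $K_k$ are ordinary Koppelman operators on test forms and $\Pi$ is a reproducing kernel for holomorphic forms, and none of these depends on $\J$.
The proof has two steps. By $\kappa+1$ applications of the Koppelman formula, $\mu$ and $R_\kappa\cdot\int_zP\wedge\mu$ agree on test forms
that are $\debar$-closed near $Y$. By Taylor's formula, such test forms suffice to identify $\nu$.

The proof in \cite{SK} builds weights from Hefer morphisms and multiplies the residue current, the Bochner-Martinelli form and a
pseudomeromorphic current. This gives a Koppelman formula for pseudomeromorphic currents annihilated by $\J$.
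It is combined with a proof that the projection operator commutes with $\debar$, with the fact that Coleff-Herrera currents are pseudomeromorphic,
and with the refinement of \eqref{DS} in which $\J\nu=\J\tau=0$. We use none of this. From residue theory we need only the
basic properties of $R_\kappa$ listed in Section~\ref{Rsec}.

Several ideas are borrowed from Andersson. The recursion in Section~\ref{proofsec} is the diagram chase of \cite{ANoether}.
Lemma~\ref{unique} is a variant of \cite[Lemma~3.3 and Section~6]{AUnique}, and both papers use a smooth cut-off form like \eqref{Reps} to localize near $Y$.
What we add is that the chase can be run on test forms, with fixed integral operators. It then produces a smooth kernel and identifies $\nu$ at the same time.

The proof of Theorem~\ref{main} is given in Sections~\ref{prelsec} and~\ref{proofsec}. Section~\ref{explsec} recalls the formulas for $K_k$ and $\Pi$ and shows,
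as a supplement, that our method applies to the kernel of \cite{SK} as well.
The results in \cite{SK} on higher cohomology are not discussed here.

\section{Residue currents and the Koppelman formula}\label{prelsec}
We write $\mu(\varphi)=\int\varphi\wedge\mu$ for the action of a current on a test form, and $\D^{r,q}(V)$ for the test forms of bidegree $(r,q)$ in $V$.
We fix a smooth function $\chi$ on $[0,\infty)$ that is $0$ near $0$ and $1$ on $[1,\infty)$.

\subsection{Coleff-Herrera currents}
Consider the following two conditions on a $(p,\kappa)$-current $\gamma$ supported in $Y$; in both, $h$ is a locally defined holomorphic function.
\begin{itemize}
\item[(A)] $\bar h\gamma=0$ and $d\bar h\wedge\gamma=0$ if $h$ vanishes on $Y$.
\item[(B)] $\chi(|h|^2/\epsilon)\gamma\to\gamma$ as $\epsilon\to0$ if $h$ vanishes identically on no irreducible component of $Y$.
\end{itemize}
Condition (B) is the standard extension property. Both conditions are preserved under sums and under multiplication by holomorphic forms.
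In Bj\"ork's definition, \cite{Bj}, a \emph{Coleff-Herrera current} on $Y$ is a $\debar$-closed current that satisfies (A) and (B).
(For a $\debar$-closed current the second identity in (A) is $\debar$ of the first.)

\begin{lemma}\label{unique}
Let $\gamma$ be a $(p,\kappa)$-current in an open set $V\subset M$ that is supported in $Y$ and satisfies {\rm (A)} and {\rm (B)}.
If $\gamma(\varphi)=0$ for all test forms $\varphi$ in $V$ that are $\debar$-closed near $Y$, then $\gamma=0$.
\end{lemma}

\begin{proof}
By (B), with $h$ vanishing on the singular locus of $Y$, it is enough to show that $\gamma=0$ near each regular point of $Y$.
Take a coordinate polydisc, with coordinates $(x,y)\in\C^{N-\kappa}\times\C^\kappa$, in which $Y=\{y=0\}$ and $\gamma$ has finite order $m$.
Since $d\bar y_j\wedge\gamma=0$, we need only test $\gamma$ on forms $a\,\omega$, where $a$ is a test function and $\omega$ is
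$d\bar x_1\wedge\cdots\wedge d\bar x_{N-\kappa}$ times a constant $(N-p,0)$-form.
Let $\theta(y)$ be a cut-off function that is $1$ near $0$. Taylor's formula in $y,\bar y$ gives
\begin{equation*}
a=\theta(y)\sum_{|\alpha|\le m}a_\alpha(x)y^\alpha+\sum_j\bar y_jb_j+c,
\end{equation*}
where $a_\alpha$, $b_j$, $c$ are test functions and all derivatives of $c$ of order at most $m$ vanish on $Y$.
We have $\gamma(c\,\omega)=0$ by \cite[Theorem~2.3.3]{Ho}, and $\gamma(\bar y_jb_j\omega)=0$ by (A).
Finally, $\theta a_\alpha y^\alpha\omega$ is $\debar$-closed near $Y$, since it is holomorphic in $y$ there and contains every $d\bar x_i$.
Hence $\gamma(a\,\omega)=0$.
\end{proof}

\subsection{The current associated to a resolution}\label{Rsec}
The resolution is a complex
\begin{equation*}
0\to E_\ell\stackrel{f_\ell}{\longrightarrow}\cdots\stackrel{f_2}{\longrightarrow}E_1\stackrel{f_1}{\longrightarrow}E_0
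\end{equation*}
of Hermitian holomorphic vector bundles over $D$ that is pointwise exact outside $Y$. Here $E_0$ is the trivial line bundle and the entries of $f_1$ generate $\J$.
We fix holomorphic frames for $E_0,\dots,E_\kappa$; the other bundles need not be trivial.
Forms are written to the left of sections, and $f=\sum f_k$ acts on $E$-valued forms by
\begin{equation}\label{sign}
f(\alpha\, e)=(-1)^{\deg\alpha}\alpha\, fe .
\end{equation}
Thus $f^2=0$ and $f\debar=-\debar f$, so $\nabla:=f-\debar$ satisfies $\nabla^2=0$.
If $e_j$ is the frame of $E_\kappa$, $\psi=\sum\psi^je_j$ and $\xi=\sum\xi_je_j^*$, we put $\psi\cdot\xi=\sum\psi^j\wedge\xi_j$.
Other sign conventions affect only the sign of $P$.

Let $\sigma$ be the pointwise minimal inverse of $f$ in $D\setminus Y$, and let $u$ be
$\sigma+\sigma\debar\sigma+\sigma(\debar\sigma)^2+\cdots$ applied to the section $1$ of $E_0$.
Then $u$ is smooth in $D\setminus Y$, its $E_k$-component has bidegree $(0,k-1)$, and $\nabla u=1$; see \cite[Section~2]{AW1}.
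With $\chi_\epsilon=\chi(|f_1|^2/\epsilon)$, set
\begin{equation}\label{Reps}
R^\epsilon=1-\nabla(\chi_\epsilon u)=1-\chi_\epsilon+\debar\chi_\epsilon\wedge u.
\end{equation}
This form is smooth in $D$, is supported in $\{|f_1|^2\le\epsilon\}$, and satisfies $\nabla R^\epsilon=0$. Its $E_k$-component $R^\epsilon_k$ has bidegree $(0,k)$.
The current of Andersson and Wulcan is
\begin{equation}\label{Rlim}
R_\kappa=\lim_{\epsilon\to0}R_\kappa^\epsilon,
\end{equation}
see \cite[Section~2]{AW1} and \cite[Section~4]{AW3}. It is supported in $Y$, and its components satisfy (A) and (B) by
\cite[Proposition~2.3 and Corollary~2.4]{AW2}. (If $\kappa=0$, then $\J=0$ and we read $R^\epsilon=R_0=1$.)

\subsection{The Koppelman formula}
We use the standard weighted form of Koppelman's formula, see \cite{BA}, \cite{AI} and \cite[Example~2]{AII}.
The kernels, and the proof, are recalled in Section~\ref{Ksec}.

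\begin{proposition}\label{koppelman}
Let $\Omega\subset\C^N$ be a pseudoconvex open set and let $\Omega'\Subset\Omega$ be open. There are a compact set $L\subset\Omega$,
continuous linear operators $K\colon\D^{N-p,q}(\Omega')\to\D^{N-p,q-1}(\Omega)$ whose values are supported in $L$,
and a smooth form $\Pi=\sum_{|I|=p}d\zeta_I\wedge\Pi_I(\zeta,z)$ on $\Omega'\times\Omega$ such that
\begin{align}
\varphi&=\debar K\varphi+K\debar\varphi, && q<N,\label{K1}\\
\varphi&=\debar K\varphi+\int_\zeta\varphi(\zeta)\wedge\Pi(\zeta,z), && q=N,\label{K2}
\end{align}
in $\Omega$ for all $\varphi\in\D^{N-p,q}(\Omega')$. Each $\Pi_I$ is an $(N-p,N)$-form in $z$ that is supported in $L$ and depends holomorphically on $\zeta$.
\end{proposition}

\section{The kernel and the proof of Theorem~\ref{main}}\label{proofsec}
Using sublevel sets of a plurisubharmonic exhaustion function on $D$, choose pseudoconvex open sets $D_1,\dots,D_\kappa$ such that
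\begin{equation*}
M'=D_{\kappa+1}\Subset D_\kappa\Subset\cdots\Subset D_1\Subset D_0=D.
\end{equation*}
For $1\le k\le\kappa+1$, let $K_k$ be the operator of Proposition~\ref{koppelman} for the pair $D_k\Subset D_{k-1}$. It acts componentwise on vector-valued forms.
Let $\Pi$ be the kernel for the pair $M'\Subset D_\kappa$. The operator $K_kf_k$ takes $E_k$-valued test forms in $D_k$ to $E_{k-1}$-valued test forms in $D_{k-1}$
and lowers the antiholomorphic degree by one. We can therefore define $P=\sum_jP_je_j^*$ by
\begin{equation}\label{P}
P_j(\zeta,\cdot)=\sum_{|I|=p}d\zeta_I\wedge K_1f_1\cdots K_\kappa f_\kappa\big(\Pi_I(\zeta,\cdot)\,e_j\big).
\end{equation}
The map $\zeta\mapsto\Pi_I(\zeta,\cdot)$ is holomorphic with values in the Fr\'echet space of test forms supported in a fixed compact set.
The operators $K_kf_k$ are continuous and linear, so they preserve this property.
Thus $P$ has the regularity, bidegree and support stated in Theorem~\ref{main}.

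From now on $\mu$ is a $\debar$-closed $(p,\kappa)$-current in $M$ with $\J\mu=0$, and $\xi$ is the holomorphic $E_\kappa^*$-valued $p$-form in $M'$ given by
\begin{equation*}
\xi(\zeta)=\int_zP(\zeta,z)\wedge\mu(z).
\end{equation*}

\begin{proposition}\label{chase}
For $0\le k\le\kappa$, let $\psi_k$ be an $E_k$-valued test form in $M'$ of bidegree $(N-p,N-\kappa+k)$. If $\debar\psi_{k-1}=f_k\psi_k$ for $1\le k\le\kappa$, then
\begin{equation*}
\mu(\psi_0)=\int\psi_\kappa\cdot\xi.
\end{equation*}
\end{proposition}

\begin{proof}
Set $\mu_0=\mu$ and $\mu_k=\mu_{k-1}\circ K_kf_k$ for $1\le k\le\kappa$. Then $\mu_k$ is a continuous functional on the $E_k$-valued test forms in $D_k$
of bidegree $(N-p,N-\kappa+k)$. We claim that
\begin{equation}\label{closed}
\mu_k\circ\debar=0\quad\text{and}\quad\mu_k\circ f_{k+1}=0.
\end{equation}
For $k=0$ these are the hypotheses $\debar\mu=0$ and $\J\mu=0$. Suppose that \eqref{closed} holds for $k-1$. Since $N-\kappa+k-1<N$, formula \eqref{K1} gives
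\begin{equation}\label{step}
\mu_{k-1}=\mu_{k-1}\circ K_k\debar
\end{equation}
on test forms in $D_k$. Hence
\begin{equation*}
\mu_k\circ\debar=\mu_{k-1}\circ K_kf_k\debar=-\mu_{k-1}\circ K_k\debar f_k=-\mu_{k-1}\circ f_k=0.
\end{equation*}
Moreover, $\mu_k\circ f_{k+1}=0$ since $f_kf_{k+1}=0$. This proves the claim.

By \eqref{step},
\begin{equation*}
\mu_{k-1}(\psi_{k-1})=\mu_{k-1}(K_k\debar\psi_{k-1})=\mu_{k-1}(K_kf_k\psi_k)=\mu_k(\psi_k),
\end{equation*}
and so $\mu(\psi_0)=\mu_\kappa(\psi_\kappa)$. The form $\psi_\kappa=\sum\psi_\kappa^je_j$ has bidegree $(N-p,N)$. By \eqref{K2}, \eqref{closed} and the continuity of $\mu_\kappa$,
\begin{equation*}
\mu_\kappa(\psi_\kappa)=\sum_{j,I}\int_\zeta\psi_\kappa^j(\zeta)\wedge d\zeta_I\;\mu_\kappa\big(\Pi_I(\zeta,\cdot)e_j\big).
\end{equation*}
In view of \eqref{P}, the right-hand side is $\int\psi_\kappa\cdot\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
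Suppose that \eqref{DS} holds in an open set $V\subset M'$, and let $\varphi\in\D^{N-p,N-\kappa}(V)$ be $\debar$-closed near $Y$.
Since $\tau$ is supported in $Y$, we have $\nu(\varphi)=\mu(\varphi)$.

The function $|f_1|$ has a positive lower bound on the compact set $\supp\debar\varphi$. Hence, for small $\epsilon$,
\begin{equation*}
\nabla(\varphi\wedge R^\epsilon)=-\debar\varphi\wedge R^\epsilon=0.
\end{equation*}
This says that the forms $\psi_k=\varphi\wedge R^\epsilon_k$ satisfy the hypothesis of Proposition~\ref{chase}.
Since $\psi_0=(1-\chi_\epsilon)\varphi$ equals $\varphi$ near $Y\supset\supp\mu$, we get
\begin{equation*}
\nu(\varphi)=\mu(\varphi)=\mu(\psi_0)=\int\varphi\wedge R_\kappa^\epsilon\cdot\xi.
\end{equation*}
Letting $\epsilon\to0$ and using \eqref{Rlim}, we see that $\gamma=\nu-R_\kappa\cdot\xi$ vanishes on $\varphi$.
The current $\gamma$ is supported in $Y$ and satisfies (A) and (B), because $\nu$ and $R_\kappa$ do. By Lemma~\ref{unique}, $\gamma=0$ in $V$.
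\end{proof}

\begin{remark}
Exactness of the sheaf complex along $Y$ was never used. The facts in Section~\ref{Rsec} hold for any Hermitian complex that is pointwise exact outside $Y$
and has the same $E_0$ and $f_1$. One may thus replace the resolution by the Koszul complex of a set of generators of $\J$.
For the trivial metric, the components of $R_\kappa$ are then the Bochner-Martinelli type currents of \cite{PTY},
and \eqref{P} gives the coefficients in the factorization \cite[Theorem~4.1]{AUnique} as explicit integrals.
\end{remark}

\section{Explicit kernels}\label{explsec}
\subsection{The Koppelman kernels}\label{Ksec}
We follow \cite{AI} and \cite{AII}. Put $\eta=\zeta-z$, and write forms on $\C^N_\zeta\times\C^N_z$ in terms of $d\eta_j$, $d\zeta_j$, $d\bar\zeta_j$, $d\bar z_j$.
In this section $G_k$ denotes the part of such a form $G$ that has degree $k$ in the $d\eta_j$. Let $\delta$ be contraction with $-2\pi i\sum\eta_j\,\partial/\partial z_j$,
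so that $\delta\, d\eta_j=2\pi i\eta_j$ and $\delta\, d\zeta_j=0$, and set $\nabla_\eta=\delta-\debar$. The Bochner-Martinelli form
\begin{equation*}
B=\sum_{k=1}^Nb\wedge(\debar b)^{k-1},\qquad b=\frac{\partial|\eta|^2}{2\pi i|\eta|^2},
\end{equation*}
is locally integrable and satisfies $\nabla_\eta B=1-[\Delta]$, where $\Delta$ is the diagonal. For a test form $G$ we therefore have
$\nabla_\eta(B\wedge G)=G-[\Delta]\wedge G-B\wedge\nabla_\eta G$. Taking the part of degree $N$ and integrating in $\zeta$, we get
\begin{equation}\label{BM}
G_0|_{\zeta=z}=\debar\int_\zeta(B\wedge G)_N-\int_\zeta(B\wedge\nabla_\eta G)_N+\int_\zeta G_N .
\end{equation}
The substitution $\zeta=z+\eta$ shows that the integrals are test forms in $z$ and depend continuously on $G$.

Given $\Omega'\Subset\Omega$, take $\rho\in C^\infty_c(\Omega)$ equal to $1$ near the $\hol(\Omega)$-hull of $\overline{\Omega'}$.
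For each $z_0\in\supp\debar\rho$ there is an $h\in\hol(\Omega)$ with $|h(z_0)|>\sup_{\Omega'}|h|$. By Hefer's lemma,
$h(\zeta)-h(z)=\delta\vartheta$ for a holomorphic form $\vartheta=\sum\vartheta_jd\eta_j$.
Patch the forms $\vartheta/(h(\zeta)-h(z))$ with a partition of unity in $z$. This gives a form $s$ with $\delta s=1$, defined for $z$ near $\supp\debar\rho$ and
holomorphic in $\zeta\in\Omega'$. Then
\begin{equation}\label{g}
g=\rho(z)-\debar\rho(z)\wedge\sum_{k=1}^Ns\wedge(\debar s)^{k-1}
\end{equation}
satisfies $\nabla_\eta g=0$ and $g_0=1$ for $z\in\Omega'$. It is holomorphic in $\zeta$, contains no $d\bar\zeta_j$, and vanishes for $z\notin L:=\supp\rho$.
Proposition~\ref{koppelman} is now \eqref{BM} for $G=g\wedge\varphi(\zeta)$. Here
\begin{equation*}
K\varphi=\int_\zeta(B\wedge g)_N\wedge\varphi(\zeta),
\end{equation*}
and $\Pi$ is the component of $g_N$ of bidegree $(p,0)$ in $\zeta$, after expanding $d\eta=d\zeta-dz$.

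\subsection{The kernel with Hefer morphisms}
By \cite[Proposition~5.3]{AII} there are holomorphic $E_k^*$-valued forms $H_k$ on $D\times D$, of degree $k$ in the $d\eta_j$, such that $H_0=1$ on $\Delta$ and
\begin{equation}\label{hefer}
\delta(H_ke)\equiv H_{k-1}(f_ke)
\end{equation}
for holomorphic sections $e=e(\zeta)$ of $E_k$. Here $\equiv$ means equality modulo the entries of $f_1(z)$.
Let $g$ be the form \eqref{g} for the pair $M'\Subset D$. The kernel in \cite{SK} is the component $\widetilde P$ of $H_\kappa\wedge g_{N-\kappa}$ of bidegree $(p,0)$ in $\zeta$.

\begin{proposition}
Proposition~\ref{chase} and Theorem~\ref{main} hold with $\widetilde P$ in place of $P$.
\end{proposition}

\begin{proof}
The regularity, bidegree and support of $\widetilde P$ are clear. The proof of Theorem~\ref{main} uses the kernel only through Proposition~\ref{chase}, so it suffices to prove the latter.
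Let $\psi=\sum\psi_k(\zeta)$ be as in that proposition; thus $\nabla\psi=0$. Define $H$ on $E$-valued forms in $\zeta$ by $H(\alpha\,e)=\alpha\wedge H_ke$ for $e$ in $E_k$.
By \eqref{sign} and \eqref{hefer}, $\nabla_\eta H\psi\equiv H\nabla\psi=0$. Hence the test form $G=g\wedge H\psi$ satisfies $\nabla_\eta G\equiv0$, and $G_0|_{\zeta=z}=\psi_0$.
Since $\debar\mu=0$ and $\J\mu=0$, the first two terms on the right in \eqref{BM} are killed by $\mu$. Therefore
\begin{equation*}
\mu(\psi_0)=\mu\Big(\sum_k\int_\zeta H\psi_k\wedge g_{N-k}\Big).
\end{equation*}
The form $\psi_k$ has degree $N-\kappa+k$ in the $d\bar\zeta_j$, while $H$ and $g$ contain none of these. So only $k=\kappa$ contributes, and the right-hand side is
$\int_\zeta\psi_\kappa\cdot\int_z\widetilde P\wedge\mu$.
\end{proof}

\end{document}
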